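\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16.5cm,textheight=24cm,heightrounded]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{style1}{13pt}{13pt}{}{}{\normalfont\bfseries}{.}{.5em}{}
\theoremstyle{style1}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheoremstyle{style2}{13pt}{13pt}{\slshape}{}{\normalfont\bfseries}{.}{.5em}{}
\theoremstyle{style2}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\newenvironment{myenumerate}{\begin{enumerate}[itemsep=-0.05cm, leftmargin=*, topsep=0.1cm, label={(\arabic*)}]}{\end{enumerate}}
\newcommand{\qen}{\hfill$\vartriangleleft$}

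\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Hsm}{\mathrm{H}_{\mathrm{sm}}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
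\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HLBdl}{\mathrm{HLBdl}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\begin{center}
\textbf{\LARGE{Automatic Smoothness \\[3mm] for Symmetries of Bundle Gerbes}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
\noindent
Bunk, M\"uller and Szabo showed that a bundle gerbe is equivariant under a connected Lie group $G$ exactly when a certain extension of smooth 2-groups has a smooth splitting.
We ask whether a splitting of the underlying abstract 2-groups is already enough, and answer this for all connected coverings of real linear algebraic groups.
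It is enough for all gerbes on all $G$-manifolds of finite type if and only if the Lie algebra of $G$ has a basis whose structure constants are algebraic numbers.
In particular, smoothness can be dropped for all compact, abelian and semisimple groups.
For proper actions it suffices to split the extension over each finite subgroup.
In the opposite direction, we exhibit a nilpotent group acting on the 3-torus for which the nonassociativity of magnetic translations can be removed by a discontinuous cochain, but by no smooth one.
\end{abstract}

\tableofcontents

\section{Introduction}

The question behind this paper comes from the way anomalies are computed in physics.
The failure of a symmetry to lift to a background field is recorded by a cocycle on the symmetry group.
Two standard examples are the 3-cocycle of translations in a monopole background~\cite{Jac85} and the Faddeev anomaly~\cite{CM96}.
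Such cocycles are often handled as if the group had no topology, whereas gauging the symmetry requires a lift that depends smoothly on the group element.
One would like to know whether anything is lost in this way.

For bundle gerbes the question has a precise form.
Let a connected Lie group $G$ act on a manifold $M$, and let $\Ga$ be a bundle gerbe on $M$.
Bunk, M\"uller and Szabo~\cite[Theorem~1.1]{BMS21} construct an extension of smooth 2-groups
\begin{equation}
\label{eq:ext}
1 \longrightarrow \HLBdl^M \longrightarrow \Sym_G(\Ga) \longrightarrow \ul{G} \longrightarrow 1
\end{equation}
by the 2-group of hermitean line bundles on $M$.
They prove that $\Ga$ has a $G$-equivariant structure if and only if a morphism of smooth 2-groups splits~\eqref{eq:ext}.
Evaluating~\eqref{eq:ext} on a point gives an extension of ordinary 2-groups, and we call a splitting of the latter an \textsl{abstract splitting}.
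It consists of an isomorphism $\Ga \to g^*\Ga$ for each $g \in G$ and coherent 2-isomorphisms for each pair of group elements.
No continuity or measurability in the group variables is required.

We say that $M$ has \textsl{finite type} if its integral homology groups are finitely generated.
Our main result determines when the criterion of~\cite{BMS21} remains true without smoothness.

\begin{theorem}
\label{thm:main}
Let $G$ be a connected covering group of the identity component of a real linear algebraic group.
The following are equivalent:
\begin{myenumerate}
\item The Lie algebra of $G$ has a basis whose structure constants are algebraic numbers.
\item For every action of $G$ on a manifold $M$ of finite type, a bundle gerbe $\Ga$ on $M$ admits a $G$-equivariant structure if and only if the extension~\eqref{eq:ext} has an abstract splitting.
\end{myenumerate}
When these conditions hold, it is even enough to split~\eqref{eq:ext} over one countable subgroup of $G$, which does not depend on $M$ or $\Ga$.
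\end{theorem}

The theorem applies, and condition~(1) holds, for every connected Lie group that is compact, abelian or semisimple (with arbitrary centre).
The same goes for the Heisenberg groups and for the identity components of the Euclidean and Poincar\'e groups.
The action need not be proper, and the Dixmier-Douady class need not be torsion.
The conclusion is that some smooth splitting exists; the given abstract splitting may well be discontinuous.

For proper actions no arithmetic condition is needed, and much smaller subgroups suffice.

\begin{theorem}
\label{thm:finite}
Let a connected Lie group $G$ act properly on a manifold $M$ of finite type; for instance, let $G$ be compact.
A bundle gerbe on $M$ admits a $G$-equivariant structure if and only if~\eqref{eq:ext} splits over every finite subgroup of $G$.
\end{theorem}

It would be natural to expect statement~(2) of Theorem~\ref{thm:main} for all connected Lie groups.
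The theorem shows that this is false.
In fact it fails in the basic example of magnetic translations on a torus.

\begin{theorem}
\label{thm:torus}
There is a simply-connected two-step nilpotent Lie group $G$ of dimension $18$, acting transitively on $\bbT^3$ by translations, with the following property.
For every non-trivial bundle gerbe on $\bbT^3$, the extension~\eqref{eq:ext} has an abstract splitting but no smooth splitting.
\end{theorem}

The finiteness assumption on $M$ cannot be removed either, even for $G = \U(1)$; see Example~\ref{eg:infinite}.

The criterion of~\cite{BMS21} was extended by Bunk and Shahbazi~\cite{BS23} to general higher geometric structures and smooth higher groups, and the homotopy theory of~\eqref{eq:ext} was developed in~\cite{Bun20}.
These works stay within the smooth setting, as does the cohomological classification of equivariant gerbes~\cite{Bry00,Gom05,BX11}, which is our starting point.
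We do not know of an earlier comparison between abstract and smooth splittings of~\eqref{eq:ext}.

Our methods are closest to Milnor's work on Lie groups made discrete~\cite{Mil83}.
Theorem~\ref{thm:finite} is a short application of the transfer argument used there, combined with the approximation of compact groups by finite ones familiar from~\cite{Fes87}.
Averaging over a cocompact lattice, which we adapt to groups without lattices, is also classical (see~\cite{Mil83,BW00}).
The main difficulty in Theorem~\ref{thm:main} is that the discrete group $G$ might have integral cohomology classes which do not come from $\rmB G$.
The Friedlander-Milnor conjecture would control these classes, but we do not assume it.
We pass instead to the points of $G$ with algebraic coordinates.
There a theorem of Borel and Yang~\cite{BY94} reduces what we need to known results on the third homology of the forms of $\SL_2$.
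For the converse we use derivations of the field $\R$, a source of discontinuous homomorphisms that goes back at least to Borel and Tits~\cite{BT73}.

Two limitations should be stated.
We do not classify all connected Lie groups with property~(2), and outside the algebraic setting condition~(1) is no longer the right one (Remark~\ref{rmk:solvable}).
Also, our proof of Theorem~\ref{thm:main} is specific to degree three, so it does not treat higher gerbes.

The text is arranged as follows.
Section~\ref{sec:prelim} expresses equivariance through an obstruction class and states the results we quote.
Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}.
The two directions of Theorem~\ref{thm:main} are proven in Sections~\ref{sec:smooth} and~\ref{sec:wild}.
Section~\ref{sec:torus} contains the application to magnetic translations, and can be read directly after Section~\ref{sec:prelim}.
Two lemmas on fields of definition are placed in Appendix~\ref{app:fields}.

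\section{Preliminaries on equivariant gerbes and algebraic groups}
\label{sec:prelim}

In this section we fix notation and collect the known results on which the proofs rely.
Homology is taken with integer coefficients unless others are shown, and $\Z_p$ denotes the $p$-adic integers.
We write $G^\delta$ for $G$ with the discrete topology.
Subgroups denoted by capital Greek letters are always regarded as discrete groups.

\subsection{The obstruction to equivariance}

Let $H$ be a Lie group, possibly discrete and uncountable, which acts on $M$.
We write $M_H = \rmE H \times_H M$ and $\rmH^n_H(M;A) = \rmH^n(M_H;A)$.
Let $V$ be a finite-dimensional representation of $H$, or the Fr\'echet space $C^\infty(M)$ of real-valued functions.
We denote by $\Hsm^n(H;V)$ the group cohomology defined with smooth cochains.
Continuous cochains give the same groups.
If $H$ is simply-connected and nilpotent, differentiation of cochains gives the van Est isomorphism with Lie algebra cohomology.
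For both facts see~\cite{HM62}.

A \textsl{splitting of~\eqref{eq:ext} over a subgroup $\Gamma \subset G$} is a family of 1-isomorphisms $A_g \colon \Ga \to g^*\Ga$ and associative 2-isomorphisms $h^*A_g \circ A_h \to A_{gh}$, for $g,h \in \Gamma$.
This is the same as an equivariant structure for the discrete group $\Gamma$.
An abstract splitting is a splitting over $G^\delta$.
Thus abstract and smooth splittings are both covered by the following standard statement.

\begin{proposition}
\label{prop:obstruction}
There is a homomorphism
\[
o_H \colon \rmH^3_H(M;\Z) \longrightarrow \Hsm^3\big(H;C^\infty(M)\big)
\]
which factors through $\rmH^3_H(M;\R)$ and is natural for morphisms of action groupoids.
A bundle gerbe $\Ga$ with Dixmier-Douady class $\DD(\Ga)$ admits an $H$-equivariant structure if and only if there is $x \in \rmH^3_H(M;\Z)$ with $x_{|M} = \DD(\Ga)$ and $o_H(x) = 0$.
\end{proposition}

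\begin{proof}
Let $X_\bullet = H^{\times \bullet} \times M$ be the nerve of the action groupoid.
Equivariant gerbes are classified by the sheaf cohomology group $\rmH^2(X_\bullet;\ul{\U(1)})$, and forgetting the equivariant structure corresponds to restriction to $X_0 = M$~\cite{Bry00,Gom05,BX11}.
The exponential sequence gives an exact sequence
\[
\rmH^2(X_\bullet;\ul{\U(1)}) \longrightarrow \rmH^3(X_\bullet;\Z) \longrightarrow \rmH^3(X_\bullet;\ul{\R}) \ ,
\]
where underlines denote sheaves of smooth functions.
The middle term is $\rmH^3_H(M;\Z)$.
Since $\ul{\R}$ is fine on each $X_n$, the last term is $\Hsm^3(H;C^\infty(M))$.
Define $o_H$ to be the second map.
The claim follows because gerbes with equal Dixmier-Douady classes are isomorphic.
\end{proof}

\begin{lemma}
\label{lem:lattice}
Let $\Lambda$ be a discrete subgroup of a Lie group $N$, and let $\tau$ be a smooth real-valued 3-cocycle on $N$ which takes integer values on $\Lambda$.
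Let $y \in \rmH^3_N(N/\Lambda;\Z) \cong \rmH^3(\Lambda;\Z)$ be the class of $\tau_{|\Lambda}$.
Then $o_N(y)$ is represented by $\tau$, viewed as a cocycle with values in the constant functions.
\end{lemma}

\begin{proof}
The inclusion of the isotropy group $\Lambda$ into the action groupoid of $N/\Lambda$ is a Morita equivalence.
It therefore induces an isomorphism $\Hsm^3(N;C^\infty(N/\Lambda)) \cong \rmH^3(\Lambda;\R)$~\cite{Cra03}.
Both $o_N(y)$ and $[\tau]$ are mapped to the real class of $\tau_{|\Lambda}$.
\end{proof}

We will also use two elementary facts about $p$-adic coefficients.
If a space $X$ has finitely generated homology groups, then
\begin{equation}
\label{eq:padic}
\rmH^n(X;\Z_p) = \rmH^n(X;\Z) \otimes \Z_p = \varprojlim_r \rmH^n(X;\Z/p^r) \ .
\end{equation}
This applies to $X = M_G$ when $G$ is connected and $M$ has finite type.
Secondly, an element of a finitely generated abelian group $A$ is zero if it vanishes in $A \otimes \Z_p$ for every prime $p$.

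\subsection{Algebraic points}
\label{sec:algebraic}

Let $\K = \ol{\Q} \cap \R$ be the field of real algebraic numbers.
It is real closed, so by the Tarski-Seidenberg principle a system of polynomial equations and inequalities over $\K$ has a solution in $\K$ whenever it has one in $\R$.
In particular, the $\K$-points of a semialgebraic set defined over $\K$ are dense and meet every path component~\cite{BCR98}.
A \textsl{derivation} is an additive map $D \colon \R \to \R$ that satisfies the Leibniz rule.
Derivations vanish on $\K$, and their values on algebraically independent numbers can be prescribed freely.
We apply them to vectors and matrices entry by entry.

Algebraic groups are linear and connected, and are written in boldface; see~\cite{PR94} for background.
We write a Levi decomposition as $\bG = \bL \ltimes \bU$, with $\bL$ reductive and $\bU$ unipotent, and the Lie algebras as $\fg = \fl \ltimes \fu$.
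A connected covering group $G$ of $\bG(\R)^0$ then decomposes as $G = L \ltimes U$, where $L$ covers $\bL(\R)^0$ and $U = \bU(\R)$ is contractible.
Real reductive groups and their algebraic representations can be defined over $\K$, since their classification is the same over every real closed field.

Let $\bS$ be a simply-connected semisimple algebraic group over $\R$.
Then $S = \bS(\R)$ is connected, and we have
\begin{equation}
\label{eq:H2}
\Hsm^1(S;\R) = 0 \qquad \text{and} \qquad \Hsm^2(S;\R) \cong \Hom(\pi_1 S,\R) \ .
\end{equation}
In particular $\Hsm^2(S;\R) = 0$ for complex groups $S$.
If $\bS$ is absolutely almost simple, then $\Hsm^3(S;\R) = 0$.
If $S$ is a complex almost simple group, then $\Hsm^3(S;\R) \cong \R$ is generated by the Cartan 3-form.
This generator has non-zero pullback along every non-trivial holomorphic homomorphism $\SL_2(\C) \to S$, because the Dynkin index is positive.
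For these facts see~\cite{BW00,DM19}.

We need two deeper results.
For a number field $k$ we write $k_v$ for its completion at a place $v$.

\begin{theorem}[{\cite[Theorem~2.1]{BY94}}]
\label{thm:BY}
Let $\bS$ be a simply-connected semisimple group over a number field $k$.
Then restriction is an isomorphism
\[
\Hsm^\bullet\Big(\prod_{v | \infty} \bS(k_v);\R\Big) \longrightarrow \rmH^\bullet\big(\bS(k);\R\big) \ .
\]
\end{theorem}

The theorem rests on~\cite{BFG94}.
It is stated in~\cite{BY94} for absolutely almost simple groups, and the general case follows by restriction of scalars and the K\"unneth formula.

\begin{theorem}
\label{thm:divisible}
The third integral homology groups of the discrete groups $\SL_2(\C)$, $\SL_2(\R)$ and $\SU(2)$ are divisible.
\end{theorem}

The three cases are due to~\cite{DS82}, to~\cite{PS83,Sah89} and to~\cite{BBD98}, respectively.
An account is given in~\cite[Chapters~8 and~9]{Dup01}.

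\section{Splittings over finite subgroups}
\label{sec:finite}

We begin with proper actions.
Here the obstruction $o_G$ vanishes, and the only issue is to extend the Dixmier-Douady class to $M_G$.
The following lemma will be needed again in Section~\ref{sec:smooth}.

\begin{lemma}
\label{lem:transfer}
Let a connected Lie group $G$ act on a manifold $M$ of finite type.
There are finite subgroups $C_1 \subset C_2 \subset \cdots$ of $G$ and, for all $m,n \geq 1$, a homomorphism
\[
t \colon \varprojlim_i \rmH^n_{C_i}(M;\Z/m) \longrightarrow \rmH^n_G(M;\Z/m)
\]
which is left inverse to restriction and commutes with the restriction maps to $\rmH^n(M;\Z/m)$.
\end{lemma}

\begin{proof}
Replacing $G$ by a maximal compact subgroup does not change the homotopy type of $M_G$, so assume that $G$ is compact.
Let $T$ be a maximal torus of rank $r$, with normaliser $N$ and torsion subgroup $T_\infty$.
The group $T/T_\infty$ is a rational vector space, so the extension $N/T_\infty \to N/T$ splits.
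The preimage in $N$ of a complement is a countable locally finite group $\Theta$.
Write it as an increasing union of finite groups $C_i$.

The homotopy fibre of $M_\Theta \to M_N$ is $\rmE T_\infty \times_{T_\infty} T \simeq \rmB \Q^r$, which is acyclic with coefficients in $\Z/m$.
The groups $\rmH^n_{C_i}(M;\Z/m)$ are finite, so there is no $\varprojlim^1$-term, and
\[
\rmH^n_N(M;\Z/m) \cong \rmH^n_\Theta(M;\Z/m) \cong \varprojlim_i \rmH^n_{C_i}(M;\Z/m) \ .
\]
Let $t$ be the Becker-Gottlieb transfer~\cite{BG75} of the bundle $M_N \to M_G$.
The fibre $G/N$ is connected and has Euler characteristic $1$, so $t$ is left inverse to restriction.
The transfer commutes with pullbacks of bundles.
Over $M \subset M_G$ the bundle is the product $G/N \times M$, whose transfer is restriction to $\{eN\} \times M$.
This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
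An equivariant structure restricts to every subgroup.
Conversely, suppose that~\eqref{eq:ext} splits over every finite subgroup, and put $\alpha = \DD(\Ga)$.
By Proposition~\ref{prop:obstruction}, the reduction of $\alpha$ modulo $p^r$ has a lift to $\rmH^3_{C_i}(M;\Z/p^r)$ for each $i$.
The sets of such lifts form an inverse system of non-empty finite sets, so there is a compatible family of lifts.
Applying $t$ gives a lift to $\rmH^3_G(M;\Z/p^r)$.
These lifts again form non-empty finite sets as $r$ varies.
By~\eqref{eq:padic}, the class $\alpha \otimes 1$ lifts to $\rmH^3_G(M;\Z) \otimes \Z_p$.

Since this holds for all $p$, the image of $\alpha$ in the cokernel of $\rmH^3_G(M;\Z) \to \rmH^3(M;\Z)$ is zero.
Finally, $\Hsm^3(G;C^\infty(M)) = 0$ for a proper action~\cite[Proposition~1]{Cra03}, and Proposition~\ref{prop:obstruction} applies.
\end{proof}

\begin{example}
\label{eg:infinite}
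Theorems~\ref{thm:main} and~\ref{thm:finite} both fail for manifolds that are not of finite type.
Let $B$ be a connected manifold with $\rmH_1(B) \cong \Q$, such as an open regular neighbourhood of a mapping telescope of circles.
Let $\eta \in \rmH^1(B;\Q)$ be the class of this isomorphism.
Since $\Ext(\Q,\Z) \neq 0$, there is a homomorphism $\chi \colon \Q \to \R/\Z$ that does not lift to $\R$.
The Bockstein $\beta(\chi_*\eta) \in \rmH^2(B;\Z)$ is then non-zero.

Let $G = \R/\Z$ act on the first factor of $M = \R/\Z \times B$.
Then $M_{G^\delta} \simeq \rmB\R^\delta \times B$.
A $\Q$-linear retraction $\R \to \Q$ defines a class $\theta \in \rmH^1(\rmB\R^\delta;\Q)$, which restricts to the integral generator $\theta_0$ on the circle.
Set
\[
x = \beta\big(\chi_*(\theta \times \eta)\big) \in \rmH^3_{G^\delta}(M;\Z) \ .
\]
Being a Bockstein, $x$ vanishes in real cohomology, so $o_{G^\delta}(x) = 0$.
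Hence a gerbe with class $x_{|M} = \pm\,\theta_0 \times \beta(\chi_*\eta)$ has an abstract splitting.
This class is not pulled back from $M_G \simeq B$, so the gerbe is not $G$-equivariant.
\qen
\end{example}

\section{From abstract to smooth splittings}
\label{sec:smooth}

In this section we prove that (1) implies (2) in Theorem~\ref{thm:main}.
A splitting over a subgroup $\Gamma$ gives a class $x \in \rmH^3_\Gamma(M;\Z)$ with $o_\Gamma(x) = 0$.
For a suitable $\Gamma$, we first replace $x$ by a class $y \in \rmH^3_G(M;\Z)$ whose obstruction vanishes on $\Gamma$.
An averaging argument then shows that $o_G(y)$ itself vanishes.

\subsection{Low-degree homology of semisimple groups}

Let $\bS$ be a simply-connected semisimple group over $\K$.
Put $S = \bS(\R)$ and $\Sigma = \bS(\K)$.
Let $\wt{S}$ be the universal covering group of $S$ and let $\ol{S}$ be its adjoint group.
We write $\wt{\Sigma} \subset \wt{S}$ for the preimage of $\Sigma$ and $\ol{\Sigma} \subset \ol{S}$ for its image.
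An isogeny over $\K$ has only algebraic points in the fibre over an algebraic point.
Hence $\ol{\Sigma}$ is the group of all $\K$-points of $\ol{S}$, and $\wt{\Sigma}$ is its full preimage in $\wt{S}$.

\begin{lemma}
\label{lem:homology}
With this notation:
\begin{myenumerate}
\item $\rmH_1(\wt{\Sigma}) = 0$.
\item $\rmH_2(\wt{\Sigma})$ is a torsion group.
\item $\Hom(\rmH_3(\ol{\Sigma}),\Z_p) = 0$ for every prime $p$.
\end{myenumerate}
\end{lemma}

\begin{proof}
To prove~(1), choose a basis $X_1,\dots,X_d$ of the Lie algebra $\fs$ and put $h_i = \exp(\epsilon X_i)$.
For small $\epsilon > 0$ we have $\sum_i (\Ad_{h_i} - 1)\fs = \sum_i [X_i,\fs] = \fs$.
So the map $(g_1,\dots,g_d) \mapsto \prod_i [g_i,h_i]$ is a submersion at the identity.
Thus every element of $S$ close to $e$ is a product of $d$ commutators of elements close to $e$.
By the Tarski-Seidenberg principle the same holds in $\Sigma$, and such relations between small elements lift to $\wt{\Sigma}$.
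The group $\wt{\Sigma}$ is dense in the connected group $\wt{S}$, so it is generated by its elements in any neighbourhood of $e$.
Hence it is perfect.

For~(2) and~(3), write $\Sigma$ as the union of the groups $\bS(k)$, where $k$ runs over the sufficiently large number fields in $\K$.
Let $v_0$ denote the place given by $k \subset \R$.
Theorem~\ref{thm:BY}, the vanishing of $\Hsm^1$ and the K\"unneth formula give
\begin{equation}
\label{eq:places}
\rmH^n\big(\bS(k);\R\big) \cong \bigoplus_{v|\infty} \Hsm^n\big(\bS(k_v);\R\big) \qquad \text{for} \quad n = 2,3 \ ,
\end{equation}
naturally in $k$ and $\bS$.

A class in $\rmH^2(\Sigma;\R)$ is a compatible family of classes on the groups $\bS(k)$.
Let $c_{k,v}$ be their components under~\eqref{eq:places}.
If $v$ is complex, then $c_{k,v} = 0$ by~\eqref{eq:H2}.
If $v \neq v_0$ is real, choose $s \in k$ positive at $v_0$ and negative at $v$.
The field $k(\sqrt{s})$ lies in $\K$, and its only place above $v$ is complex.
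Compatibility gives $c_{k,v} = 0$ again.
The remaining component $c_{k,v_0} \in \Hsm^2(S;\R)$ is then independent of $k$.
By~\eqref{eq:H2} we obtain $\dim \rmH_2(\Sigma;\R) \leq \operatorname{rk} \pi_1 S$.
Since $\wt{\Sigma}$ is perfect, the Ganea sequence of the central extension $\wt{\Sigma} \to \Sigma$ reads
\[
0 \longrightarrow \rmH_2(\wt{\Sigma}) \longrightarrow \rmH_2(\Sigma) \longrightarrow \pi_1 S \longrightarrow 0 \ .
\]
Comparing ranks proves~(2).

For~(3) we may assume that $\bS$ is almost simple over $\K$, by~(1) and the K\"unneth formula.
Then $S$ is a compact group, a non-compact absolutely almost simple group, or a complex group.
Accordingly it receives a non-trivial homomorphism from $\SU(2)$, from $\SL_2(\R)$, or a holomorphic one from $\SL_2(\C)$.
Let $\bH$ be the standard $\K$-form of this group.
The existence of a non-zero homomorphism of Lie algebras descends from $\R$ to $\K$, so we can choose $\bH \to \bS$ over $\K$.
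In the complex case we take the restriction of scalars of a root homomorphism over $\ol{\Q}$.

For every sufficiently large $k$ and every infinite place $v$, the map
\[
\Hsm^3\big(\bS(k_v);\R\big) \longrightarrow \Hsm^3\big(\bH(k_v);\R\big)
\]
is injective.
Indeed, if $v$ is real and $\bS$ is absolutely almost simple, its source is zero.
In all other cases $\bH(k_v) \to \bS(k_v)$ is a product of one or two non-trivial homomorphisms from $\SL_2(\C)$ to a complex almost simple group, and Section~\ref{sec:algebraic} applies.
By~\eqref{eq:places} and duality, $\rmH_3(\bH(k);\Q) \to \rmH_3(\bS(k);\Q)$ is surjective.
We pass to the union over $k$, and use that $\Sigma \to \ol{\Sigma}$ is surjective with finite kernel.
This shows that $\rmH_3(\bH(\K)) \to \rmH_3(\ol{\Sigma})$ has torsion cokernel.

The group $\rmH_3(\bH(\K))$ is divisible.
To see this, let $z$ be a 3-cycle in the bar complex of $\bH(\K)$ and let $m \geq 1$.
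By Theorem~\ref{thm:divisible} we can write $z = m z' + \partial w$ in the bar complex of $\bH(\R)$.
This identity follows from finitely many polynomial equations over $\K$ in the entries of the matrices that occur in $z'$ and $w$.
These equations also have a solution in $\K$, so $[z]$ is divisible by $m$ in $\rmH_3(\bH(\K))$.
Since $\Z_p$ is torsion-free and has no non-zero divisible subgroup, (3) follows.
\end{proof}

\subsection{Descent of integral classes}

For a subgroup $\Gamma$ of a connected Lie group $G$, let $\sfF(G,\Gamma) = \rmE\Gamma \times_\Gamma G$ be the homotopy fibre of $\rmB\Gamma \to \rmB G$.
It is connected.
Its homotopy type does not change if we replace $G$ by a connected covering group and $\Gamma$ by its preimage.

We will use the following consequence of the Serre spectral sequence.
Suppose that a fibration $F \to E \to X$ of connected spaces is pulled back from a simply-connected base, and that $\rmH^1(F;\Z_p) = \rmH^2(F;\Z_p) = 0$.
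Then there is an exact sequence
\begin{equation}
\label{eq:serre}
\rmH^3(X;\Z_p) \longrightarrow \rmH^3(E;\Z_p) \longrightarrow \rmH^3(F;\Z_p) \longrightarrow \rmH^4(X;\Z_p) \longrightarrow \rmH^4(E;\Z_p) \ .
\end{equation}

\begin{lemma}
\label{lem:fibre}
Let $F = \sfF(\ol{S},\ol{\Sigma})$.
Then $\rmH^1(F;\Z_p) = \rmH^2(F;\Z_p) = 0$, and the restriction map $\rmH^3(\ol{\Sigma};\Z_p) \to \rmH^3(F;\Z_p)$ is surjective.
\end{lemma}

\begin{proof}
The space $F \simeq \sfF(\wt{S},\wt{\Sigma})$ fibres over $\rmB\wt{\Sigma}$ with 2-connected fibre $\wt{S}$.
By Lemma~\ref{lem:homology}, $\rmH_1(F) = 0$ and $\rmH_2(F)$ is torsion.
The first claim follows from the universal coefficient theorem.

By~\eqref{eq:serre}, the second claim amounts to the injectivity of $\rmH^4(\rmB\ol{S};\Z_p) \to \rmH^4(\ol{\Sigma};\Z_p)$.
Let $C \subset \ol{S}$ be a finite subgroup.
The set $\Hom(C,\ol{S})$ is semialgebraic over $\K$, so a path of homomorphisms joins the inclusion of $C$ to a homomorphism $C \to \ol{\Sigma}$.
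A class that vanishes on $\ol{\Sigma}$ therefore vanishes on every finite subgroup.
It is zero by~\eqref{eq:padic} and Lemma~\ref{lem:transfer}, applied with $M$ a point.
\end{proof}

Now let $G$ be any connected Lie group.
Its universal covering group has a Levi decomposition $\wt{G} = \wt{S} \ltimes \wt{R}$, where the radical $\wt{R}$ is contractible and $\wt{S}$ arises from a group $\bS$ over $\K$ as above.
The projection $\wt{G} \to \ol{S}$ factors through $G$.

\begin{definition}
A subgroup $\Gamma \subset G$ is \textsl{admissible} if its preimage in $\wt{G}$ has the form $\wt{\Sigma} \ltimes \Theta$, where $\Theta \subset \wt{R}$ has a finite subnormal series whose quotients are rational vector spaces.
\end{definition}

\begin{example}
\label{eg:admissible}
Let $G$ cover $\bG(\R)^0$, where $\bG$ is defined over $\K$.
Denote by $G(\K)$ the preimage of $\bG(\K)$ in $G$.
This countable group is admissible.
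Indeed, there is an isogeny $(\bS \times \bZ) \ltimes \bU \to \bG$ over $\K$, where $\bZ$ is the connected centre of $\bL$.
The preimage of $G(\K)$ in $\wt{G}$ is therefore $(\wt{\Sigma} \times A) \ltimes \bU(\K)$, where $A$ consists of the $X \in \operatorname{Lie}\bZ(\R)$ with $\exp X \in \bZ(\K)$.
The group $A$ is a rational vector space because the power maps of $\bZ$ are isogenies.
The lower central series of $\bU$ provides the rest of the required series.
\qen
\end{example}

\begin{proposition}
\label{prop:descent}
Let a connected Lie group $G$ act on a manifold $M$ of finite type, and let $\Gamma \subset G$ be admissible.
For every $x \in \rmH^3_\Gamma(M;\Z)$ there is a class $y \in \rmH^3_G(M;\Z)$ such that $y_{|M} = x_{|M}$, and such that $x$ and $y_{|\Gamma}$ have the same image in $\rmH^3_\Gamma(M;\R)$.
\end{proposition}

\begin{proof}
We may assume that $M$ is connected.
The reduced homology groups of a rational vector space are rational vector spaces, and $\Hom(\Q,\Z_p) = \Ext(\Q,\Z_p) = 0$.
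By the Hochschild-Serre spectral sequence, $\rmB\Theta$ thus has the $\Z_p$-cohomology of a point.
Since $\wt{R}$ is contractible, $\rmB\Theta$ is the homotopy fibre of $\sfF(G,\Gamma) \to \sfF(\ol{S},\ol{\Sigma})$.
Hence this map is an isomorphism on $\Z_p$-cohomology.

Consider the fibration
\[
\sfF(G,\Gamma) \longrightarrow M_\Gamma \overset{j}{\longrightarrow} M_G \ ,
\]
which is pulled back from the simply-connected space $\rmB G$.
Let $x_p \in \rmH^3_\Gamma(M;\Z_p)$ be the image of $x$.
By Lemma~\ref{lem:fibre} there is a class $c \in \rmH^3(\ol{\Sigma};\Z_p)$ whose pullback along $M_\Gamma \to \rmB\Gamma \to \rmB\ol{\Sigma}$ agrees with $x_p$ on the fibre.
By~\eqref{eq:serre} we can write
\[
x_p = j^*y_p + c \qquad \text{with} \quad y_p \in \rmH^3_G(M;\Z_p) \ .
\]
The pullback of $c$ vanishes on $M$.
By Lemma~\ref{lem:homology}\,(3) it also evaluates to zero on $\rmH_3(M_\Gamma)$.
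Consequently
\begin{equation}
\label{eq:yp}
y_{p|M} = x_{p|M} \qquad \text{and} \qquad \langle y_p, j_*\sigma \rangle = \langle x,\sigma \rangle \quad \text{for all } \sigma \in \rmH_3(M_\Gamma) \ .
\end{equation}

Let $I \subset \rmH_3(M_G)$ be the image of $j_*$; it is finitely generated.
By~\eqref{eq:yp}, evaluation on $x$ factors through a homomorphism $\ol{x} \colon I \to \Z$.
Consider the homomorphism of finitely generated groups
\[
\rmH^3_G(M;\Z) \longrightarrow \rmH^3(M;\Z) \oplus \Hom(I,\Z)
\]
given by restriction and evaluation.
By~\eqref{eq:padic} and~\eqref{eq:yp}, the element $(x_{|M},\ol{x})$ lies in its image after tensoring with $\Z_p$, for every $p$.
It therefore has an integral preimage $y$.
The class $x - j^*y$ evaluates to zero on $\rmH_3(M_\Gamma)$, so it vanishes in real cohomology.
\end{proof}

\subsection{Averaging of cochains}

A cocompact lattice allows one to average arbitrary cochains into continuous ones.
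Our groups need not have lattices, and need not even be unimodular, so we average over a larger space.

\begin{lemma}
\label{lem:average}
Let $\Delta$ be a subgroup of a Lie group $G$.
Suppose that a locally compact space $\Omega$ carries a continuous left $G$-action and a commuting right $\Delta$-action which is free, proper and cocompact.
Suppose further that $\Omega$ has a non-zero Radon measure invariant under both actions, and a continuous map $\pi \colon \Omega \to G$ with $\pi(g\omega\delta) = g\,\pi(\omega)\,\delta$.
Then, for $V = C^\infty(M)$ with $M$ any $G$-manifold, the restriction map $\Hsm^n(G;V) \to \rmH^n(\Delta;V)$ is injective.
\end{lemma}

\begin{proof}
We use homogeneous cochains, which on $G$ we take to be continuous.
Choose a continuous, compactly supported function $\rho \geq 0$ on $\Omega$ with $\sum_{\delta \in \Delta} \rho(\omega\delta) = 1$ for all $\omega$.
Normalise the induced $G$-invariant measure on $\Omega/\Delta$ to have mass one.
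For a $\Delta$-equivariant map $f \colon \Delta^{n+1} \to V$, set
\[
(Tf)(g_0,\dots,g_n) = \int_{\Omega/\Delta} \ \sum_{\delta_0,\dots,\delta_n \in \Delta} \ \prod_{i=0}^n \rho(g_i^{-1}\omega\delta_i) \ \pi(\omega) \cdot f(\delta_0,\dots,\delta_n) \ \dd\omega \ .
\]
The sum is locally finite in $(\omega,g_0,\dots,g_n)$.
It is unchanged under $\omega \mapsto \omega\delta$, as one sees by relabelling the $\delta_i$.
So $Tf$ is well defined and continuous.
It is $G$-equivariant by the invariance of the measure.
The map $T$ commutes with the differentials because $\sum_{\delta_i} \rho(g_i^{-1}\omega\delta_i) = 1$.

If $f$ is the restriction of a cochain on $G$, then $\pi(\omega) \cdot f(\delta_0,\dots,\delta_n) = f(\pi(\omega\delta_0),\dots,\pi(\omega\delta_n))$.
For a continuous cochain $f$ of degree $n+1$ on $G$, define
\begin{multline*}
(hf)(g_0,\dots,g_n) = \int_{\Omega/\Delta} \ \sum_{\delta_0,\dots,\delta_n \in \Delta} \ \prod_{i=0}^n \rho(g_i^{-1}\omega\delta_i) \\
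\times \sum_{j=0}^n (-1)^j f\big(g_0,\dots,g_j,\pi(\omega\delta_j),\dots,\pi(\omega\delta_n)\big) \ \dd\omega \ .
\end{multline*}
The prism identity, applied under the integral, gives $\dd h + h \dd = T \circ \mathrm{res} - 1$.
Thus $T$ is left inverse to restriction on cohomology.
\end{proof}

\begin{proposition}
\label{prop:injective}
Let $G$ be a connected covering group of $\bG(\R)^0$, where $\bG$ is defined over $\K$.
For every $G$-manifold $M$, the restriction map $\Hsm^n(G;C^\infty(M)) \to \rmH^n(G(\K);C^\infty(M))$ is injective.
\end{proposition}

\begin{proof}
Choose the Levi decomposition $\bG = \bL \ltimes \bU$ over $\K$.
The group $\bL(\R)^0$ is a quotient of the product of a connected abelian group and a connected linear semisimple group by a finite central subgroup.
By Borel's theorem~\cite{Bor63} it has a cocompact lattice $\Lambda_0$, which is finitely generated.
By Weil's theorem~\cite{Wei60}, the embeddings of $\Lambda_0$ as a cocompact lattice form an open subset of $\Hom(\Lambda_0,\bL(\R)^0)$.
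This space is semialgebraic over $\K$, so we may assume that $\Lambda_0 \subset \bL(\K)$.
Choose a number field $k \subset \K$ over which $\bL \ltimes \bU$ is defined and for which $\Lambda_0 \subset \bL(k)$.
The preimage $\Lambda$ of $\Lambda_0$ in $L$ is a cocompact lattice.
Put
\[
\Delta = \Lambda \ltimes \bU(k) \ \subset \ G(\K) \ .
\]

Let $\bbA$ be the ring of ad\`eles of $k$, and write $\bbA = \R \times \bbA'$, where the first factor belongs to the place $k \subset \R$.
Set $\Omega = G \times \bU(\bbA')$.
Let $G$ act by left multiplication on the first factor, and let $\pi$ be the projection to that factor.
For $\lambda \in \Lambda$ and $u \in \bU(k)$ define
\[
(g,w) \cdot \lambda u = \big(g\lambda u,\, (\lambda^{-1} w \lambda)\, u\big) \ ,
\]
where $\lambda$ acts on $\bU(\bbA')$ through its image in $\bL(k)$.

Writing $g = l\,u_0$ with $l \in L$ and $u_0 \in U$ identifies $\Omega$ with $L \times \bU(\bbA)$.
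The right action then becomes $(l,w) \cdot \lambda u = (l\lambda,(\lambda^{-1}w\lambda)\,u)$.
Since $\bU$ is unipotent, $\bU(k)$ is discrete and cocompact in $\bU(\bbA)$~\cite{PR94}.
Hence the action is free and proper, and its quotient is a bundle over $L/\Lambda$ with compact fibre $\bU(\bbA)/\bU(k)$.

The product of the Haar measures on the unimodular groups $L$ and $\bU(\bbA)$ is invariant under $G$ and under $\bU(k)$.
Conjugation by $\lambda$ multiplies the Haar measure on $\bU(\bbA)$ by $\prod_v |\det(\Ad_\lambda|_\fu)|_v$, which equals $1$ by the product formula.
So the measure is invariant under $\Delta$.
By Lemma~\ref{lem:average}, restriction to $\Delta$ is injective, and hence so is restriction to $G(\K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1) \Rightarrow (2)$ and the last assertion]
Let $G$ cover $\bG(\R)^0$.
By Lemma~\ref{lem:fields}\,(1) we may assume that $\bG$ is defined over $\K$.
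Suppose that~\eqref{eq:ext} splits over the countable group $\Gamma = G(\K)$.
By Proposition~\ref{prop:obstruction} there is $x \in \rmH^3_\Gamma(M;\Z)$ with $x_{|M} = \DD(\Ga)$ and $o_\Gamma(x) = 0$.

Let $y$ be the class provided by Example~\ref{eg:admissible} and Proposition~\ref{prop:descent}.
Since $o_\Gamma$ factors through real cohomology, we have $o_G(y)_{|\Gamma} = o_\Gamma(x) = 0$.
Proposition~\ref{prop:injective} gives $o_G(y) = 0$.
As $y_{|M} = \DD(\Ga)$, the gerbe is $G$-equivariant.
Conversely, an equivariant structure restricts to a splitting over any subgroup.
\end{proof}

\begin{remark}
\label{rmk:solvable}
The same proof gives property~(2) for every connected solvable Lie group $G$ with a cocompact lattice $\Delta$: the subgroup $\Gamma = G^\delta$ is admissible, and Lemma~\ref{lem:average} applies with $\Omega = G$.

Such a group need not satisfy~(1).
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the conjugates of a totally positive unit $\epsilon \neq 1$ in a totally real cubic field.
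The group $\R \ltimes \R^3$ with weights $\log \epsilon_i$ has a cocompact lattice.
A relation $\epsilon_1^a = \epsilon_2^b$ with integers $a,b$ forces $a = b = 0$, as one sees by permuting the $\epsilon_i$ cyclically.
So $\log\epsilon_1/\log\epsilon_2$ is transcendental by the Gelfond-Schneider theorem, and the Lie algebra has no basis with algebraic structure constants.
Thus the equivalence in Theorem~\ref{thm:main} does not extend to all connected Lie groups.
\qen
\end{remark}

\section{Abstract splittings from derivations}
\label{sec:wild}

We now prove that (2) implies (1) in Theorem~\ref{thm:main}.
Throughout this section, $G = L \ltimes U$ is a connected covering group of $\bG(\R)^0$ whose Lie algebra has \textsl{no} basis with algebraic structure constants.
We first use a derivation to find a non-trivial smooth 3-cocycle on $G$ that is trivial on $G^\delta$.
We then realise this cocycle as the obstruction class of a gerbe.

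\subsection{A cocycle that is only abstractly trivial}

Let $0 \to V' \to V \to V'' \to 0$ be an exact sequence of finite-dimensional $G$-modules, and let $s \colon V'' \to V$ be a linear section.
Then $g \mapsto gsg^{-1} - s$ is a smooth 1-cocycle with values in $\Hom(V'',V')$.
The connecting homomorphism of the sequence is the cup product with this cocycle.

\begin{proposition}
\label{prop:cocycle}
There are finite-dimensional $G$-modules $W_1,W_2,V$ and smooth 1-cocycles $a$, $b$ and $c$, with values in $W_1$, $\Hom(W_1,W_2)$ and $\Hom(W_2,V)$ respectively, such that the class
\[
[c \cup b \cup a] \in \Hsm^3(G;V)
\]
vanishes in $\rmH^3(G^\delta;V)$ and is non-zero in $\Hsm^3(U;V)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fields}\,(2) there are a derivation $D$ and a basis $X_1,\dots,X_d$ of $\fu$, with structure constants $\mu_{ij}^l$, such that the cocycle
\begin{equation}
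\label{eq:Dmu}
D\mu \colon (X_i,X_j) \longmapsto \sum_l D(\mu_{ij}^l)\, X_l
\end{equation}
is non-zero in $\rmH^2(\fu;\fg)$.
In particular $\fu$ is not abelian, so $d \geq 3$.

Embed $\bG$ in some $\GL_m$, and identify elements of $G$ with their images whenever they appear as matrices.
The Leibniz rule shows that $\wt{a}(g) = (Dg)\,g^{-1}$ is a 1-cocycle on $G^\delta$ with values in $\gl_m$.
Let $a$ be its image in $W_1 = \gl_m/\fg$.

We claim that $a$ is smooth.
Let $f_1,\dots,f_r$ be polynomials that generate the ideal of $\bG$.
For $g \in G$, the linear map
\[
J_g \colon \gl_m \longrightarrow \R^r \ , \qquad X \longmapsto \big((\dd f_i)_g(Xg)\big)_i
\]
has kernel $\fg$.
Applying $D$ to the equations $f_i(g) = 0$ gives $J_g(\wt{a}(g)) = -(f_i^D(g))_i$, where $f_i^D$ is obtained by applying $D$ to the coefficients of $f_i$.
So $a(g)$ is the unique solution of an injective linear system whose coefficients depend smoothly on $g$.
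This proves the claim.

Let $W_2 = \fg$, and let $b$ be a cocycle of the sequence $0 \to \fg \to \gl_m \to W_1 \to 0$.
The class $\kappa = [b \cup a] \in \Hsm^2(G;\fg)$ vanishes on $G^\delta$, because there $a$ lifts to the cocycle $\wt{a}$.

We compute the restriction of $\kappa$ to $U$.
The matrix $X_i$ is nilpotent, so $\exp(tX_i)$ is a polynomial in $t$.
For rational $t$ we therefore have $\wt{a}(\exp tX_i) = t\,DX_i + O(t^2)$ as $t \to 0$.
Since $a$ is smooth, its derivative along $\fu$ lifts to the linear map $\psi \colon \fu \to \gl_m$ with $\psi(X_i) = DX_i$.
Applying $D$ to $[X_i,X_j] = \sum_l \mu_{ij}^l X_l$ gives
\[
[\psi(X_i),X_j] + [X_i,\psi(X_j)] - \psi\big([X_i,X_j]\big) = \sum_l D(\mu_{ij}^l)\, X_l \ .
\]
That is, $\dd\psi = D\mu$.
Hence $\kappa_{|U}$ corresponds to $[D\mu] \neq 0$ under the van Est isomorphism.

It remains to raise the degree.
By Poincar\'e duality for the nilpotent Lie algebra $\fu$, there is $\eta \in \rmH^{d-2}(\fu;\fg^*)$ with $\langle \kappa_{|U},\eta \rangle \neq 0$.
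Let $\Pa$ be the $G$-module of polynomial functions on $U \cong \bG(\R)/\bL(\R)$.
It is a union of finite-dimensional submodules.
As a $U$-module, $\Pa \otimes \fg^*$ is isomorphic to a direct sum of copies of $\Pa$, via the map that sends $f \colon U \to \fg^*$ to $u \mapsto u^{-1}f(u)$.
The Chevalley-Eilenberg complex of $\fu$ with values in $\Pa$ is the polynomial de~Rham complex of $U \cong \R^d$, which is exact in positive degrees.
Since $d - 2 > 0$, the class $\eta$ vanishes in $\rmH^{d-2}(\fu;\Pa_0 \otimes \fg^*)$ for some finite-dimensional $G$-submodule $\Pa_0 \subset \Pa$ containing the constants.

Dualising the inclusion $\fg^* \to \Pa_0 \otimes \fg^*$ gives an exact sequence of $G$-modules
\[
0 \longrightarrow V \longrightarrow \Pa_0^* \otimes \fg \longrightarrow \fg \longrightarrow 0 \ .
\]
Let $c$ be a cocycle of this sequence.
If $\kappa_{|U}$ lifted to $\rmH^2(\fu;\Pa_0^* \otimes \fg)$, its pairing with $\eta$ would be zero.
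So it does not lift, which means that $[c] \cup \kappa$ is non-zero on $U$.
This class vanishes on $G^\delta$ because $\kappa$ does.
\end{proof}

\subsection{Realisation by a bundle gerbe}

An obstruction class must come from an integral cohomology class, whereas the cocycle just constructed has no evident integrality.
We obtain integrality by pulling back from a universal arithmetic example.

\begin{proposition}
\label{prop:realise}
Let $a$, $b$ and $c$ be smooth 1-cocycles with values in $W_1$, $\Hom(W_1,W_2)$ and $\Hom(W_2,V)$, for finite-dimensional $G$-modules $W_1,W_2,V$.
There are a closed manifold $Q$, a $G$-action on $M = V^* \times Q$ and a class $y \in \rmH^3_G(M;\Z)$ such that
\[
o_G(y) = \iota_*[c \cup b \cup a] \ .
\]
Here $\iota \colon V \to C^\infty(M)$, $\iota(v)(\xi,z) = \xi(v)$, is equivariant and has a continuous equivariant left inverse.
\end{proposition}

\begin{proof}
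Put $W = W_1 \oplus W_2 \oplus W_1^* \oplus W_2^*$.
Extending by zero, we regard $a$, $b$ and $c$ as cocycles with values in $W$, $\End(W)$ and $\Hom(W,V)$.
The module $W$ has an invariant quadratic form of split signature $(m,m)$.
Identify $W$ with $\R^{2m}$ so that this form becomes
\[
q = x_1^2 + \dots + x_m^2 - \sqrt{2}\,\big(x_{m+1}^2 + \dots + x_{2m}^2\big) \ .
\]
Its Galois conjugate $q'$ is positive definite.

Let $E = W^* \oplus \End(W) \oplus W$, and define
\[
N_1 = E \rtimes \mathrm{O}(q) \ , \qquad N_2 = E \rtimes \mathrm{O}(q') \qquad \text{and} \qquad N = N_1 \times N_2 \ .
\]
We write elements of $N_1$ and $N_2$ as $n = (\zeta,B,w;r)$.
On each of these two groups, the components $\zeta$, $B$ and $w$ are 1-cocycles.
Their cup product is the real-valued 3-cocycle
\[
(n_1,n_2,n_3) \longmapsto \zeta_1\, r_1\, B_2\, r_2\, w_3 \ .
\]
Let $\tau$ be the cocycle on $N$ obtained by adding the cocycles of the two factors.

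Let $\Lambda$ be the group of elements of $N_1$ with entries in $\Z[\sqrt{2}]$, embedded in $N$ by the identity and by Galois conjugation.
The form $q$ is anisotropic over $\Q(\sqrt{2})$.
Its integral orthogonal group is therefore a cocompact lattice in $\mathrm{O}(q) \times \mathrm{O}(q')$~\cite{Bor63,PR94}.
Hence $\Lambda$ is a cocompact lattice in $N$, and we set $Q = N/\Lambda$.
The values of $\tau$ on $\Lambda$ are traces of algebraic integers.
By Lemma~\ref{lem:lattice} there is $y_Q \in \rmH^3_N(Q;\Z)$ with $o_N(y_Q) = [\tau]$.

For $g \in G$ and $\xi \in V^*$, define
\[
\nu(g,\xi) = \big(\xi \circ c(g),\, b(g),\, a(g);\, g\big) \ \in \ N_1 \subset N \ .
\]
The cocycle identities for $a$, $b$ and $c$ say that $\nu(gh,\xi) = \nu(g,\xi)\,\nu(h,g^{-1}\xi)$.
Therefore
\[
g \cdot (\xi,z) = \big(g\xi,\, \nu(g,g\xi)\,z\big)
\]
defines an action of $G$ on $M = V^* \times Q$.
Together with the projection $M \to Q$, the map $\nu$ is a morphism from the action groupoid of $M$ to that of $Q$.
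Let $y$ be the pullback of $y_Q$.
By naturality, $o_G(y)$ is represented by the cocycle whose value on $(g_1,g_2,g_3)$ is the function
\[
(\xi,z) \longmapsto \tau\big(\nu(g_1,\xi),\, \nu(g_2,g_1^{-1}\xi),\, \nu(g_3,g_2^{-1}g_1^{-1}\xi)\big) = \xi\big(c(g_1)\,g_1\,b(g_2)\,g_2\,a(g_3)\big) \ .
\]
This is $\iota \circ (c \cup b \cup a)$.

Finally, $Q$ has an $N$-invariant probability measure.
Integrating over $Q$ and then differentiating at $0 \in V^*$ gives a continuous equivariant map $C^\infty(M) \to V^{**} = V$, which is left inverse to $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2) \Rightarrow (1)$]
Suppose that (1) fails.
Apply Proposition~\ref{prop:realise} to the cocycles of Proposition~\ref{prop:cocycle}.
The manifold $M$ has finite type.
Let $\Ga$ be a bundle gerbe with $\DD(\Ga) = y_{|M}$.
The class $o_G(y)$ vanishes on $G^\delta$, so~\eqref{eq:ext} has an abstract splitting by Proposition~\ref{prop:obstruction}.

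Since $U$ is contractible, $y_{|U}$ is the only class in $\rmH^3_U(M;\Z)$ that restricts to $\DD(\Ga)$.
Its obstruction is non-zero, because $[c \cup b \cup a]$ is non-zero on $U$ and $\iota$ has a left inverse.
Thus $\Ga$ is not even $U$-equivariant, and (2) fails.
\end{proof}

\section{Application: Nonassociative magnetic translations}
\label{sec:torus}

Consider the translation action of $\R^3$ on $\bbT^3 = \R^3/\Z^3$, and let $\Ga_m$ be a bundle gerbe whose class is $m$ times the standard generator of $\rmH^3(\bbT^3;\Z)$.
In~\cite[Section~6]{BMS21} the extension~\eqref{eq:ext} for this action describes magnetic translations in the presence of $m$ units of flux.
Write $u_1,u_2,u_3$ for the coordinates on $\R^3$, viewed as 1-cocycles.
By Lemma~\ref{lem:lattice}, the obstruction to equivariance is the constant 3-cocycle
\begin{equation}
\label{eq:jackiw}
m\, u_1 \cup u_2 \cup u_3 \ ,
\end{equation}
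which is cohomologous to a multiple of the volume cocycle of~\cite{Jac85}.

Integration over $\bbT^3$ is an equivariant left inverse to the inclusion of the constants into $C^\infty(\bbT^3)$.
So for $m \neq 0$ the obstruction is non-zero, and by Theorem~\ref{thm:main} it cannot be removed by discontinuous cochains either.
We now show that the two notions part ways on a central extension of a translation group.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Choose $\binom{9}{3} = 84$ algebraically independent real numbers $t_{ijl}$, for $1 \leq i<j<l \leq 9$, and extend them to a totally antisymmetric array.
Let $G = \R^9 \times \R^9$ with the product
\[
(u,z)\,(u',z') = (u+u',\, z'') \ , \qquad z_i'' = z_i + z_i' + \sum_{j,l} t_{ijl}\, u_j\, u_l' \ .
\]
This is a simply-connected two-step nilpotent Lie group.
The coordinates $u_i$ are 1-cocycles on $G$.

We first show that some product $u_i \cup u_j \cup u_l$ is non-trivial in $\Hsm^3(G;\R) \cong \rmH^3(\fg;\R)$.
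Write $\fg^* = A \oplus Z$, where $A$ and $Z$ are spanned by the differentials at $e$ of the $u_i$ and of the $z_i$.
The Chevalley-Eilenberg differential vanishes on $A$ and maps $Z$ to $\Lambda^2 A$.
So the coboundaries in $\Lambda^3 A$ are exactly the images of the elements of $A \otimes Z$.
They form a subspace of dimension at most $81$, while $\dim \Lambda^3 A = 84$.
Hence some basis monomial is not a coboundary.
After relabelling the indices we may assume that
\begin{equation}
\label{eq:nonzero}
[u_1 \cup u_2 \cup u_3] \neq 0 \qquad \text{in} \quad \Hsm^3(G;\R) \ .
\end{equation}

Next we show that this class vanishes on $G^\delta$.
The group law gives identities of group cochains
\begin{equation}
\label{eq:relations}
\sum_{j,l} t_{ijl}\, u_j \cup u_l = -\dd z_i \qquad \text{and} \qquad
\sum_{i,j,l} t_{ijl}\, u_i \cup u_j \cup u_l = \dd \Big( \sum_i u_i \cup z_i \Big) \ .
\end{equation}
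Let $D$ be a derivation with $D t_{123} = 1$ which vanishes on the other $83$ chosen numbers.
Composition with $D$ commutes with the differential on real-valued cochains of $G^\delta$.
In particular, each $Du_i$ is a 1-cocycle on $G^\delta$.
Apply $D$ to the second identity in~\eqref{eq:relations}.
The Leibniz rule, the antisymmetry of $t$ and the graded commutativity of the ring $\rmH^\bullet(G^\delta;\R)$ give
\[
6\,[u_1]\,[u_2]\,[u_3] + 3 \sum_i\, [Du_i] \Big( \sum_{j,l} t_{ijl}\, [u_j]\,[u_l] \Big) = 0 \ .
\]
Each bracketed sum vanishes by the first identity in~\eqref{eq:relations}.
Therefore $[u_1 \cup u_2 \cup u_3] = 0$ in $\rmH^3(G^\delta;\R)$.

Let $G$ act on $\bbT^3$ through the surjection $(u_1,u_2,u_3) \colon G \to \R^3$.
Since $G$ is contractible, $\DD(\Ga_m)$ has a unique lift to $\rmH^3_G(\bbT^3;\Z)$, and the obstruction of this lift is the pullback of~\eqref{eq:jackiw}.
We have just seen that it vanishes on $G^\delta$.
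For $m \neq 0$ it is non-zero in $\Hsm^3(G;C^\infty(\bbT^3))$, by~\eqref{eq:nonzero} and integration over $\bbT^3$.
Proposition~\ref{prop:obstruction} completes the proof.
\end{proof}

\begin{remark}
The proof shows in particular that the comparison map $\Hsm^3(G;\R) \to \rmH^3(G^\delta;\R)$ need not be injective for a connected Lie group $G$.
The inequality $84 > 81$ is the classical dimension count showing that trivectors in nine variables have moduli; the derivation $D$ differentiates along them.
\qen
\end{remark}

\appendix

\section{Fields of definition}
\label{app:fields}

Here we relate algebraic structure constants to derivations.
The first lemma is an infinitesimal criterion of Kodaira-Spencer type.
Its proof moves a transcendence basis to a nearby rational point, a standard device which is also used in~\cite{MT26}.

\begin{lemma}
\label{lem:orbit}
Let $\bA \subset \GL_n$ be an algebraic group defined over $\K$, let $\fa$ be the Lie algebra of $\bA(\R)$, and let $w \in \R^n$.
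The orbit $\bA(\R)\,w$ meets $\K^n$ if and only if $Dw \in \fa\,w$ for every derivation $D$.
\end{lemma}

\begin{proof}
If $w = g w_0$ with $w_0 \in \K^n$, then $Dw = (Dg)g^{-1}w$.
Applying $D$ to the equations of $\bA$, whose coefficients lie in $\K$, shows that $(Dg)g^{-1} \in \fa$.

Conversely, let $s = (s_1,\dots,s_r)$ be a transcendence basis of $\K(w)$ over $\K$.
By the implicit function theorem, $w = \phi(s)$ for an analytic map $\phi$ which is defined near $s \in \R^r$ and is semialgebraic over $\K$.
Let $D_j$ be a derivation that sends $s_j$ to $1$ and the other $s_i$ to $0$.
Differentiating the minimal polynomials of the entries of $w$ gives $\partial_j\phi(s) = D_j w$.

Consider the set of points $s'$ such that
\[
\dim \fa\,\phi(s') = \dim \fa\,w \qquad \text{and} \qquad \partial_j\phi(s') \in \fa\,\phi(s') \quad \text{for all } j \ .
\]
It is semialgebraic over $\K$ and contains $s$.
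No non-zero polynomial over $\K$ vanishes at $s$, so this set contains a ball around $s$.
Join $s$ to a rational point of the ball by a segment, and let $w(t)$ be the image of the segment under $\phi$.
Since the spaces $\fa\,w(t)$ have constant dimension, there is a smooth path $X(t)$ in $\fa$ with $\dot{w}(t) = X(t)\,w(t)$.
Integrating this equation shows that $w(t)$ stays in the orbit of $w$.
Its endpoint lies in $\K^n$.
\end{proof}

Apply this to $\GL_n$ acting on bilinear maps $\R^n \times \R^n \to \R^n$.
At a Lie bracket $\mu$, the tangent space to the orbit is the space of Chevalley-Eilenberg 2-coboundaries with values in the adjoint module.
So a real Lie algebra has a basis with algebraic structure constants if and only if $D\mu$ is a coboundary for every derivation $D$.
Here $D\mu$ is formed in any fixed basis, as in~\eqref{eq:Dmu}.

\begin{lemma}
\label{lem:fields}
Let $\bG = \bL \ltimes \bU$ be a real linear algebraic group.
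\begin{myenumerate}
\item If $\fg$ has a basis with algebraic structure constants, then $\bG$ is isomorphic to a group defined over $\K$.
\item If $\fg$ has no such basis, then there are a basis of $\fu$ and a derivation $D$ for which the cocycle~\eqref{eq:Dmu} is non-zero in $\rmH^2(\fu;\fg)$.
\end{myenumerate}
\end{lemma}

\begin{proof}
Choose $\K$-forms of $\bL$ and of its representation on the vector space $\fu$, and take bases of $\fl$ and $\fu$ from these forms.
Let $\mu$ be the bracket of $\fu$.
It is $\bL$-invariant.
The space of invariant bilinear maps is defined over $\K$, so $D\mu$ is $\bL$-invariant as well.
Since $\bL$ is reductive, an invariant coboundary on $\fu$, with values in $\fu$ or in $\fg$, is the coboundary of an invariant cochain.

To prove~(1), let $\fn$ be the nilradical of $\fg$.
It is defined over $\K$ in any $\K$-form of $\fg$, so it too has a basis with algebraic structure constants.
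We have $\fn = \fu \oplus \fz$, where $\fz = \fn \cap \fl$ is a nilpotent ideal of $\fl$ and hence lies in its centre.
The elements of $\fz$ act on $\fg$ both semisimply and nilpotently, so they are central in $\fg$.
In a basis adapted to $\fu \oplus \fz$, the derivative of the bracket of $\fn$ is $D\mu$ extended by zero, and it is a coboundary.
Restricting to $\fu$ and projecting along $\fz$, we see that $D\mu$ is the coboundary of an endomorphism of $\fu$.
We may take this endomorphism to be $\bL$-equivariant.

Now apply Lemma~\ref{lem:orbit} to the centraliser of $\bL$ in $\GL(\fu)$, acting on bilinear maps.
It shows that an $\bL$-equivariant change of basis makes the structure constants of $\fu$ algebraic.
By the Baker-Campbell-Hausdorff formula, $\bL \ltimes \bU$ is then defined over $\K$.

To prove~(2), note that the brackets $[\fl,\fg]$ have algebraic structure constants in our bases.
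So the derivative of the bracket of $\fg$ is $D\mu$ extended by zero.
Suppose that for every $D$ we have $D\mu = \dd\psi$ with $\psi \colon \fu \to \fg$.
Choose $\psi$ to be $\bL$-equivariant and extend it by zero on $\fl$.
By equivariance, the coboundary of the extension vanishes whenever one argument lies in $\fl$.
It therefore equals the derivative of the bracket of $\fg$.
By the criterion above, $\fg$ has a basis with algebraic structure constants, contrary to the assumption.
\end{proof}

\end{document}
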